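\documentclass[a4paper,12pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb,tikz}
\usepackage[top=3cm,bottom=3cm,left=3cm,right=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Lip}{Lip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Differences of convex functions along curves and hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A function is called DC if it is a difference of two convex functions. Vesel\'y and Zaj\'{\i}\v{c}ek asked in 1989 whether a function on $\R^n$ must be DC if its composition with every DC curve is DC. We show that the answer is negative for every $n\ge 2$. In fact there is a $C^1$ function which is DC on no open set, although its composition with every DC map of fewer than $n$ variables is DC. Its gradient can have any prescribed modulus of continuity weaker than the Lipschitz one. Such functions exist on every normed space of dimension at least two.
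\end{abstract}

\maketitle

\section{Introduction}

In \cite{Al} Alexandrov began the study of surfaces given by differences of convex functions. Such functions are now called delta-convex, or DC, and they are used in fields ranging from metric geometry to nonconvex optimization. In one variable they are easy to recognize: they are the indefinite integrals of functions of locally bounded variation. In several variables no comparably simple test is available, and it is natural to try to reduce matters to one variable.

The starting point for such a reduction is the following classical result \cite{Ha}. A map into $\R^n$ is said to be DC if its coordinates are DC.

\begin{thm}[Hartman 1959]\label{hartman}
Let $U\subseteq\R^k$ and $V\subseteq\R^n$ be open convex sets.
\begin{enumerate}
\item A function on $U$ which is DC on a neighbourhood of each point is DC on $U$.
\item If $\varphi:U\to V$ and $f:V\to\R$ are DC, then $f\circ\varphi$ is DC.
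\end{enumerate}
\end{thm}

In particular a DC function is DC along every DC curve. Vesel\'y and Zaj\'{\i}\v{c}ek \cite[Problem 7]{VZ1} asked about the converse. For real functions on $\R^n$ their question is this: \emph{if $f\circ\varphi$ is DC for every DC curve $\varphi$, must $f$ be DC?} The corresponding statement for smooth functions is a theorem of Boman \cite{Bo}.

Counterexamples are known on certain infinite-dimensional spaces (see \cite{DVZ,KKV}). In the plane, Prudnikov \cite{Pr} published a characterization by convex curves which would have given a positive answer. Vesel\'y and Zaj\'{\i}\v{c}ek \cite{VZ2} then showed that this characterization is incorrect, by constructing a function which is DC along all convex curves but is not DC. Their example does not settle the original problem, which they record as open in $\R^n$ for every $n>1$. We know of no later solution.

We shall show that the answer is negative in all these dimensions, and that it remains so for much stronger tests. Theorem~\ref{main} gives, for each $n\ge2$, a $C^1$ function $f$ on $\R^n$ which is DC on no open set, but for which $f\circ\varphi$ is DC whenever $\varphi$ is a DC map of $k<n$ variables. Neither the range of $k$ nor the regularity obtained there can be improved (Remark~\ref{sharp}). Corollary~\ref{curves} shows that even a uniform estimate along all curves does not force a function to be DC. In Section~\ref{normed} we pass to arbitrary normed spaces.

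The construction borrows its convex arc from Doust and Leinert \cite[Theorem~3.1]{DL}, who used it to distinguish the Ashton--Doust algebras \cite{AD} of absolutely continuous functions on a square and on a disk. They place many points on a convex arc, and only afterwards choose a distance so small that displacements of this size keep the points in convex position. A function which changes by a fixed amount over this distance then gains variation at every point, while a line still registers only two crossings. In Section~\ref{pits} something similar happens with the slope of a function in place of its value. We dig $N$ pits along a convex arc, so narrow that a hyperplane meets at most $n$ of them. Any decomposition into convex functions must pay for all the pits, whereas the cost along a hyperplane does not depend on $N$.

A curve could of course follow the arc and visit every pit. To defeat this we repeat the configuration periodically on a very small scale. Section~\ref{hyper} shows that the estimate for hyperplanes then passes to all DC hypersurfaces.

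\smallskip
\textbf{Notation.} We write $B(x,r)$ for an open ball and $B_r$ for $B(0,r)$. The derivative in the direction $v$ is $\partial_v$, and $F''(y)[w]$ means $\partial_w^2F(y)$. Linear maps carry the operator norm. The letter $C$ denotes constants which depend at most on $n$ and on some cutoff functions that are fixed once and for all.

\section{Preliminaries}\label{prelims}

It will be convenient to use the control functions of \cite{VZ1}. In this section $U\subseteq\R^k$ is open and convex, and $X$ is a real normed space.

\begin{defn}
A convex function $\psi:U\to\R$ \emph{controls} a continuous map $\varphi:U\to X$ if $\psi+x^*\circ\varphi$ is convex for every $x^*\in X^*$ with $\norm{x^*}\le1$. The map $\varphi$ is DC if it has a control function.
\end{defn}

If $g$ and $c$ are convex then $g+c$ controls $g-c$. Conversely, if $\psi$ controls a real function $f$, then $f=(\psi+f)-\psi$ is a difference of convex functions. So for $X=\R^n$ this definition agrees with the earlier one. The relation `$\psi$ controls $\varphi$' is preserved by sums, locally uniform limits, affine changes of variable, and convolution with nonnegative kernels.

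Recall that a convex function whose absolute value is at most $\eta$ on $B(x,r)$ is $(4\eta/r)$-Lipschitz on $B(x,r/2)$. Applied to $\psi$ and to the functions $\psi+x^*\circ\varphi$, this shows that DC maps are locally Lipschitz.

\begin{defn}
A map $\varphi$ from $B_3\subseteq\R^k$ to $X$ is \emph{admissible} if it is $1$-Lipschitz and has a $1$-Lipschitz control function.
\end{defn}

If $\varphi:U\to X$ is DC and $x_0\in U$, then $x\mapsto\varphi(x_0+rx)$ is admissible for all small $r>0$. By Theorem~\ref{hartman}(1) we therefore have the following reduction.
\begin{equation}\label{local}
\parbox{0.85\textwidth}{If $f:X\to\R$ is such that $f\circ\varphi$ is DC on $B_1$ for every admissible map $\varphi$ of $k$ variables, then $f\circ\varphi$ is DC for every DC map $\varphi$ of $k$ variables.}
\end{equation}

\begin{lem}\label{smooth}
Suppose that $\varphi:U\to\R^n$ and $\psi:U\to\R$ are of class $C^2$. Then $\psi$ controls $\varphi$ if and only if $|\partial_v^2\varphi|\le\partial_v^2\psi$ for every $v$. In this case
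\[
\norm{\partial_vD\varphi}^2\le(\partial_v^2\psi)(\Delta\psi).
\]
\end{lem}

\begin{proof}
The first statement is the second derivative test for convexity. For the second, let $e$ be a unit vector and let $t>0$. By polarization,
\[
4|\partial_v\partial_e\varphi|\le\psi''[tv+e/t]+\psi''[tv-e/t]
=2t^2\psi''[v]+2t^{-2}\psi''[e].
\]
Take the infimum over $t$, and note that $\psi''[e]\le\Delta\psi$ since $\psi$ is convex.
\end{proof}

Our only tool for showing that a function is not DC is the next lemma. Its proof is the usual subgradient argument from Alexandrov's theory of the Monge--Amp\`ere measure (see \cite[Chapter~1]{Gu}).

\begin{lem}\label{count}
Let $g$ and $c$ be convex functions on an open convex set $V\subseteq\R^n$, with $g$ being $\Lambda$-Lipschitz, and let $f=g-c$. Suppose that $V$ contains $m$ disjoint closed balls of radius $r$, with centres $q_1,\dots,q_m$, and that for some $a>0$
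\[
f(x)\ge f(q_i)+ar\qquad\text{whenever }|x-q_i|=r.
\]
Then $\Lambda\ge a\,m^{1/n}$.
\end{lem}

\begin{proof}
Let $\xi_i$ be a subgradient of $c$ at $q_i$, and let $\xi\in B(\xi_i,a)$. If $|x-q_i|=r$ then
\[
g(x)-g(q_i)\ge ar+\xi_i\cdot(x-q_i)>\xi\cdot(x-q_i).
\]
The convex function $g(x)-\xi\cdot x$ is thus strictly larger on this sphere than at its centre. Hence it attains its minimum over $V$, and does so only at points of $B(q_i,r)$. It follows that $|\xi|\le\Lambda$ and that $\xi$ determines $i$. So the balls $B(\xi_i,a)$ are disjoint and lie in a ball of radius $\Lambda$. Comparing volumes gives $ma^n\le\Lambda^n$.
\end{proof}

\section{Pits along a convex arc}\label{pits}

Fix integers $n\ge2$ and $N\ge1$. Choose distinct points $p_1,\dots,p_N$ in $B_{1/8}$ on the moment curve $t\mapsto(t,t^2,\dots,t^n)$. A nonzero polynomial of degree at most $n$ has at most $n$ roots, so no hyperplane contains more than $n$ of these points. By compactness we may now choose $0<\delta<1/16$ so that the closed balls of radius $\delta$ about the points are disjoint and
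\begin{equation}\label{few}
\text{no hyperplane passes within distance $2\delta$ of more than $n$ of the $p_i$}
\end{equation}
(see Figure~\ref{arc}).

\begin{figure}[!ht]
\begin{center}
\begin{tikzpicture}[scale=1.1]
\draw[dashed,domain=-2.7:2.7,smooth] plot (\x,{0.3*\x*\x});
\foreach \x in {-2.4,-1.6,-0.8,0,0.8,1.6,2.4}
  \filldraw[fill=blue!15] (\x,{0.3*\x*\x}) circle (0.06);
\draw[thick,red] (-3.2,-0.384) -- (3.2,1.152);
\draw (-2.5,1.728) node[left] {$p_1$};
\draw (2.5,1.728) node[right] {$p_N$};
\end{tikzpicture}
\caption{When $n=2$, a line meets at most two of the pits.}\label{arc}
\end{center}
\end{figure}

Let $b:\R^n\to[-1,0]$ be a fixed smooth function, supported in $B_1$, with $b(0)=-1$. Put $P=\{p_1,\dots,p_N\}+\Z^n$ and
\[
F(y)=\delta\sum_{q\in P}b\Bigl(\frac{y-q}{\delta}\Bigr).
\]
The terms have disjoint supports. Hence $F$ is smooth and $\Z^n$-periodic, and
\begin{equation}\label{Fbounds}
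|F|\le\delta,\qquad|\nabla F|\le C,\qquad\norm{F''}\le C/\delta.
\end{equation}

We first show that along hyperplanes the pits can be paid for by a periodic function and a fixed quadratic. It is essential that the constant $c_0$ below is independent of $N$ and $\delta$.

\begin{lem}\label{flat}
There is a constant $c_0\ge0$, depending only on $n$, with the following property. For each unit vector $\nu\in\R^n$ there is a smooth $\Z^n$-periodic function $\chi_\nu$ such that
\[
|F''(y)[w]|\le\chi_\nu''(y)[w]+c_0|w|^2
\qquad\text{for all $y\in\R^n$ and all $w\perp\nu$.}
\]
\end{lem}

\begin{proof}
Fix a smooth function $\beta$ on $\R^n$ which equals $1$ on $B_{1/8}$ and vanishes outside $B_{1/4}$, and let
\[
h(z)=\beta(z)\sqrt{\delta^2+|z|^2}.
\]
On $B_{1/8}$ we have $h''(z)[w]\ge\delta^2(\delta^2+|z|^2)^{-3/2}|w|^2$. Outside this ball the second derivatives of $h$ are bounded independently of $\delta$. Thus
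\begin{equation}\label{hbounds}
h''(z)[w]\ge-C|w|^2\ \text{ for all $z$},\qquad
h''(z)[w]\ge\frac{|w|^2}{3\delta}\ \text{ if $|z|\le\delta$.}
\end{equation}

Let $\theta:\R\to[0,1]$ be smooth, equal to $1$ on $[-1,1]$ and zero outside $(-2,2)$. Let $\pi$ be the orthogonal projection onto $\nu^\perp$, and define
\[
\chi(y)=\sum_{q\in P}\theta\Bigl(\frac{\nu\cdot(y-q)}{\delta}\Bigr)\,h\bigl(\pi(y-q)\bigr).
\]
If $q=p_i+m$ with $m\in\Z^n$, then the corresponding term is supported in $B(m,1/2)$, because $1/8+1/4+2\delta<1/2$. So $\chi$ is smooth and periodic, and only one $m$ contributes near any given point $y$.

The factors involving $\theta$ are constant in directions $w\perp\nu$. For such $w$,
\[
\chi''(y)[w]=\sum_{q\in P}\theta\Bigl(\frac{\nu\cdot(y-q)}{\delta}\Bigr)\,h''\bigl(\pi(y-q)\bigr)[w].
\]
By \eqref{few} at most $n$ terms of this sum are nonzero, and so \eqref{hbounds} gives $\chi''(y)[w]\ge-nC|w|^2$. If $F''(y)\ne0$, then $|y-q|<\delta$ for some $q\in P$, and the term belonging to this $q$ is at least $|w|^2/(3\delta)$. Since $|F''(y)[w]|\le\delta^{-1}\sup\norm{b''}\,|w|^2$, the function $\chi_\nu=3\sup\norm{b''}\,\chi$ has the required property.
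\end{proof}

We shall need to let the hyperplane vary. Write $\mathcal L$ for the space of linear maps from $\R^{n-1}$ to $\R^n$, and $\mathcal A$ for its closed unit ball.

\begin{lem}\label{family}
There is a smooth function $H(y,A)$ on $\R^n\times\mathcal L$, which is $\Z^n$-periodic in $y$, such that
\[
|F''(y)[Av]|\le H_{yy}(y,A)[Av]+c_0+1
\]
for all $y\in\R^n$, all $A\in\mathcal A$ and all unit vectors $v\in\R^{n-1}$.
\end{lem}

\begin{proof}
Given $A_0\in\mathcal A$, choose a unit vector $\nu$ orthogonal to its range. Lemma~\ref{flat} gives $|F''(y)[A_0v]|\le\chi_\nu''(y)[A_0v]+c_0$. By periodicity and uniform continuity,
\[
|F''(y)[Av]|\le\chi_\nu''(y)[Av]+c_0+1
\]
for all $y$, all unit vectors $v$, and all $A$ in some neighbourhood of $A_0$. Cover $\mathcal A$ by finitely many such neighbourhoods, with corresponding vectors $\nu_l$. Let $\{\lambda_l\}$ be a smooth partition of unity on $\mathcal A$ subordinate to this cover, and put $H(y,A)=\sum_l\lambda_l(A)\chi_{\nu_l}(y)$.
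\end{proof}

\section{From hyperplanes to hypersurfaces}\label{hyper}

The aim of this section is to control $\eps^2F(\varphi/\eps)$ for an arbitrary admissible map $\varphi$ of fewer than $n$ variables. The obvious candidate for the main part of a control function is $\eps^2H(\varphi/\eps,D\varphi)$, much as in the perturbed test function method of homogenization \cite{Ev}. However $D\varphi$ is too rough to be differentiated twice, so we average it over distances of order $\eps$. The errors which result must be dominated, in each direction separately, by the second derivative of a single convex function. The next lemma provides that function.

Let $k=n-1$. Fix a smooth probability density $\rho$ supported in $B_1\subseteq\R^k$, and let $\rho_\eps(z)=\eps^{-k}\rho(z/\eps)$.

\begin{lem}\label{average}
Suppose that $\varphi:B_2\to\R^n$ and $\psi:B_2\to\R$ are smooth and $1$-Lipschitz, and that $\psi$ controls $\varphi$. For $0<\eps\le1/2$ and $x\in B_1$ let
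\[
A(x)=(D\varphi*\rho_\eps)(x),\qquad
\Psi(x)=\eps^{-1/2}\int_{|z|<\eps}\psi(x-z)\,|z|^{1/2-k}\,dz.
\]
Then $A(x)\in\mathcal A$, $|\Psi|\le C\sup|\psi|$, and for every unit vector $v$,
\[
|\partial_v\varphi-Av|^2+\eps^2\norm{\partial_vA}^2+\eps^2\norm{\partial_v^2A}
\le C\eps\,\partial_v^2\Psi\qquad\text{on $B_1$.}
\]
\end{lem}

\begin{proof}
The first two claims hold because $\norm{D\varphi}\le1$ and because the total mass of the kernel defining $\Psi$ is finite and independent of $\eps$.

Fix $x\in B_1$. As $\psi$ is $1$-Lipschitz, the divergence theorem gives $\int_{B(x,r)}\Delta\psi\le Cr^{k-1}$ for $r\le\eps$. Since $\Delta\psi\ge0$, summing over dyadic annuli yields
\[
\int_{|z|<\eps}\Delta\psi(x-z)\,|z|^{3/2-k}\,dz\le C\eps^{1/2}.
\]
Let
\[
I=\int_{|z|<\eps}\norm{\partial_vD\varphi(x-z)}\,|z|^{1-k}\,dz.
\]
By Lemma~\ref{smooth} and the Cauchy--Schwarz inequality,
\begin{equation}\label{Ibound}
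I^2\le C\eps^{1/2}\int_{|z|<\eps}\partial_v^2\psi(x-z)\,|z|^{1/2-k}\,dz
=C\eps\,\partial_v^2\Psi(x).
\end{equation}

Now
\[
\partial_v\varphi(x)-A(x)v=\int\rho_\eps(z)\int_0^1\partial_vD\varphi(x-tz)\,z\,dt\,dz.
\]
After replacing $tz$ by $z$ we obtain
\[
|\partial_v\varphi(x)-A(x)v|
\le C\eps^{-k}\int_{|z|<\eps}\norm{\partial_vD\varphi(x-z)}\,|z|
\int_{|z|/\eps}^1\frac{dt}{t^{k+1}}\,dz\le CI.
\]
Also $\eps\norm{\partial_vA(x)}\le CI$, because $\eps\rho_\eps(z)\le C|z|^{1-k}$ for $|z|<\eps$. Together with \eqref{Ibound} this deals with the first two terms.

For the last term we move one derivative onto the kernel. For any unit vector $e$ we have $(\partial_v^2A)e=\partial_v^2\varphi*\partial_e\rho_\eps$. Since $\eps^{-k}\le\eps^{-1/2}|z|^{1/2-k}$ for $|z|<\eps$, it follows that
\[
\eps^2\norm{\partial_v^2A(x)}\le C\eps^{1-k}\int_{|z|<\eps}\partial_v^2\psi(x-z)\,dz
\le C\eps\,\partial_v^2\Psi(x).\qedhere
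\]
\end{proof}

Let $c_1=c_0+2$, a constant which depends only on $n$.

\begin{thm}\label{transfer}
There is $\eps_0>0$, depending on $F$, with the following property. Suppose that $0<\eps\le\eps_0$, that $1\le k<n$, and that $\varphi$ is an admissible map from $B_3\subseteq\R^k$ to $\R^n$. Then $\eps^2F(\varphi/\eps)$ has a control function $G$ on $B_1$ with $|G|\le c_1$.
\end{thm}

\begin{proof}
By adding dummy variables we may assume that $k=n-1$. Let $\psi$ be a $1$-Lipschitz control function for $\varphi$.

Suppose first that $\varphi$ and $\psi$ are smooth. For this part we only need them to be defined on $B_2$. Normalize so that $\psi(0)=0$, let $\eps\le1/2$, and take $A$ and $\Psi$ from Lemma~\ref{average}. On $B_1$ put
\[
E=\eps^2F(\varphi/\eps),\qquad W=\eps^2H(\varphi/\eps,A).
\]
The functions $F$ and $H$, and their derivatives of order at most two, are bounded on $\R^n$ and on $\R^n\times\mathcal A$ respectively. Below, $M_1,\dots,M_4$ depend on these bounds and on $n$, but not on $\eps$, $\varphi$ or $\psi$.

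Fix a unit vector $v$ and write $\partial$ for $\partial_v$. With the derivatives of $F$ and $H$ evaluated at $\varphi/\eps$ and at $(\varphi/\eps,A)$, the chain rule gives
\begin{align*}
\partial^2E&=F''[\partial\varphi]+\eps\,\nabla F\cdot\partial^2\varphi,\\
\partial^2W&=H_{yy}[\partial\varphi]+\eps\,H_y\cdot\partial^2\varphi
+2\eps\,H_{yA}[\partial\varphi,\partial A]
+\eps^2H_{AA}[\partial A]+\eps^2H_A\cdot\partial^2A.
\end{align*}
Both $\partial\varphi$ and $Av$ have length at most $1$. Replacing the former by the latter in the two leading terms therefore causes an error of at most a constant times $|\partial\varphi-Av|$. Lemmas~\ref{smooth} and~\ref{average} now show that
\begin{align*}
\bigl|\partial^2E-F''[Av]\bigr|+\bigl|\partial^2W-H_{yy}[Av]\bigr|
&\le M_1\Bigl(\sqrt{\eps\,\partial^2\Psi}+\eps\,\partial^2\Psi+\eps\,\partial^2\psi\Bigr)\\
&\le1+M_2\,\eps\,\partial^2(\psi+\Psi).
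\end{align*}
Combining this with Lemma~\ref{family}, we find that
\[
|\partial^2E|\le\partial^2W+c_1+M_2\,\eps\,\partial^2(\psi+\Psi).
\]
As $v$ was arbitrary, $E$ is controlled on $B_1$ by
\[
G(x)=W(x)+\frac{c_1}{2}|x|^2+M_2\,\eps\bigl(\psi(x)+\Psi(x)\bigr).
\]
Moreover $|G|\le c_1/2+M_3\eps^2+M_4\eps$. This is at most $c_1$ once $\eps\le\eps_0$, for some $\eps_0$ which is independent of $\varphi$.

In the general case, convolve $\varphi$ and $\psi$ with smooth probability densities of shrinking support. This gives smooth pairs on $B_2$ to which the first part applies. The resulting control functions are convex and bounded by $c_1$, so a subsequence converges locally uniformly on $B_1$. Its limit controls $\eps^2F(\varphi/\eps)$.
\end{proof}

\section{The counterexample}\label{example}

From now on $\omega:(0,\infty)\to(0,\infty)$ is a nondecreasing function such that $\omega(t)/t\to\infty$ as $t\to0$. The work so far gives functions which are cheap to control along hypersurfaces but expensive to control on any small ball.

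\begin{lem}\label{block}
Let $n\ge2$ and $0<\eta\le1$. There are a number $\tau>0$ and a smooth function $u:\R^n\to\R$, with bounded second derivatives, such that the following hold.
\begin{enumerate}
\item $|u|\le\eta$, $|\nabla u|\le\eta$, and $|\nabla u(x)-\nabla u(y)|\le\eta\,\omega(|x-y|)$ for $x\ne y$.
\item If $\varphi$ is an admissible map of $k<n$ variables into $\R^n$, then $u\circ\varphi$ has a control function on $B_1$ which is bounded in absolute value by $\eta$.
\item Suppose that $u+e=g-c$ on a ball of radius $\eta$, where $g$ and $c$ are convex and $|e|\le\tau$. Then $g$ is not $(1/\eta)$-Lipschitz on that ball.
\end{enumerate}
\end{lem}

\begin{proof}
The order of the choices matters. Put $\kappa=\eta/c_1$ and choose $N$ so large that
\begin{equation}\label{Nchoice}
\frac{\kappa\,\eta\,N^{1/n}}{4\sqrt n}>\frac1\eta.
\end{equation}
Next choose $\delta$ and $F$ as in Section~\ref{pits}. Finally, for a small $\eps\le\min(\eps_0,\eta/\sqrt n)$, let
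\[
u(x)=\kappa\,\eps^2F(x/\eps),\qquad\tau=\kappa\,\eps^2\delta/4.
\]
Property (2) follows from Theorem~\ref{transfer}.

By \eqref{Fbounds} we have $|u|\le\eta$, $|\nabla u|\le C\eta\eps$ and
\[
|\nabla u(x)-\nabla u(y)|\le C\eta\min\bigl(\eps,|x-y|/\delta\bigr).
\]
There is $t_0>0$ such that $Ct/\delta\le\omega(t)$ for $t\le t_0$. Property (1) therefore holds as soon as $C\eps\le\min(1,\omega(t_0))$.

For (3), let the ball be $B=B(x_0,\eta)$. The closed cube of side $\eta/\sqrt n$ centred at $x_0$ contains at least $(\eta/(2\sqrt n\,\eps))^n$ points $\eps m$ with $m\in\Z^n$. For each of them, the $N$ closed balls of radius $r=\eps\delta$ about the points $\eps(m+p_i)$ lie in $B$, and all these balls are disjoint. The function $u$ equals $-\kappa\eps^2\delta$ at their centres and vanishes on their boundaries. Thus $u+e$ satisfies the hypothesis of Lemma~\ref{count} with $a=\kappa\eps/2$. Any Lipschitz constant for $g$ on $B$ is therefore at least
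\[
\frac{\kappa\eps}{2}\cdot N^{1/n}\,\frac{\eta}{2\sqrt n\,\eps},
\]
which exceeds $1/\eta$ by \eqref{Nchoice}.
\end{proof}

\begin{thm}\label{main}
Let $n\ge2$. There is a $C^1$ function $f:\R^n\to\R$, with $|\nabla f|\le1$ and $|\nabla f(x)-\nabla f(y)|\le\omega(|x-y|)$ for $x\ne y$, such that the following hold.
\begin{enumerate}
\item If $1\le k<n$, $U\subseteq\R^k$ is open and convex, and $\varphi:U\to\R^n$ is DC, then $f\circ\varphi$ is DC. If $\varphi$ is admissible, then $f\circ\varphi$ has a control function on $B_1$ which is bounded in absolute value by $1$.
\item The function $f$ is not DC on any nonempty open convex set.
\end{enumerate}
\end{thm}

\begin{proof}
We apply Lemma~\ref{block} repeatedly. Suppose that $u_i$ and $\tau_i$ have been chosen for $1\le i<j$. Let $s_j=\sum_{i<j}u_i$ and $K_j=\sup\norm{s_j''}$. Choose $\eta_j>0$ with
\[
\eta_j\le2^{-j},\qquad\eta_jK_j\le1,\qquad\eta_j\le2^{-j}\tau_i\quad(i<j),
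\]
and let $u_j$ and $\tau_j$ be given by the lemma for $\eta=\eta_j$. Put $f=\sum_{j\ge1}u_j$. The stated regularity follows from Lemma~\ref{block}(1).

If $\varphi$ is admissible, then each $u_j\circ\varphi$ has a control function $G_j$ on $B_1$ with $|G_j|\le2^{-j}$, and $\sum_jG_j$ controls $f\circ\varphi$. In view of \eqref{local}, this proves (1).

Suppose that $f=g-c$ near a point $x_0$, with $g$ and $c$ convex. Then $g$ is $\Lambda$-Lipschitz, for some $\Lambda$, on a neighbourhood of $x_0$. Take $j$ so large that this neighbourhood contains $B=B(x_0,\eta_j)$ and that $\Lambda+1\le1/\eta_j$. Let $e=\sum_{i>j}u_i$, so that $|e|\le\tau_j$, and let $Q(x)=K_j|x-x_0|^2/2$. On $B$ we have
\[
u_j+e=(g+Q)-(c+s_j+Q).
\]
Both bracketed functions are convex, and the first is $(\Lambda+1)$-Lipschitz on $B$. This contradicts Lemma~\ref{block}(3).
\end{proof}

\begin{rem}\label{sharp}
The restriction $k<n$ is needed, since for $k\ge n$ one can take $\varphi$ to be a linear surjection. So is the condition on $\omega$, since a function with $L$-Lipschitz gradient is controlled by $L|x|^2/2$. The choice $\omega(t)=t\log(e+1/t)$ gives an example which belongs to $C^{1,\alpha}$ for every $\alpha<1$.
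\end{rem}

Taking $k=1$ answers the question of Vesel\'y and Zaj\'{\i}\v{c}ek. One might still hope for a positive answer under a uniform hypothesis. For a curve $\varphi$ on a compact interval, let $K(\varphi)$ be the supremum of $\sum_i|v_{i+1}-v_i|$ over all partitions of the interval, where $v_1,v_2,\dots$ are the difference quotients of $\varphi$ on its consecutive subintervals. For a DC curve this is the total variation of the derivative.

\begin{cor}\label{curves}
Let $f$ be the function of Theorem~\ref{main}. For every Lipschitz curve $\varphi$ in $B_R$,
\[
K(f\circ\varphi)\le C(1+R)\bigl(\Lip(\varphi)+K(\varphi)\bigr).
\]
\end{cor}

\begin{proof}
Given a partition, we may replace $\varphi$ by its piecewise affine interpolant. This does not increase the right-hand side, and does not change $f\circ\varphi$ at the points of the partition. So assume that $\varphi$ is piecewise affine, with consecutive velocities $v_1,\dots,v_m$.

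Working from the left, divide the pieces into blocks. A block which begins with the $i$th piece continues up to the largest index $i'$ for which $\sum_{l=i}^{i'-1}|v_{l+1}-v_l|\le|v_i|/2$. Call $s=|v_i|$ the speed of the block. For every block except the last, $s/2$ is less than the sum of the jumps in velocity inside the block and at its end. Hence the speeds of all the blocks add up to at most $2K(\varphi)+\Lip(\varphi)$.

On a block of speed $0$ the curve is constant. On a block of speed $s>0$ every velocity has component at least $s/2$ in the direction of $v_i$, so the block lasts for time at most $4R/s$. Stretch time by the factor $2s$, and extend this part of the curve affinely to $\R$. The new curve $\tilde\varphi$ is $1$-Lipschitz, and the block occupies an interval of length at most $8R$. If the jumps in velocity have sizes $a_l$ and occur at times $t_l$, then $\sum_la_l\max(t-t_l,0)$ is a $1$-Lipschitz control function.

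All translates in time of $\tilde\varphi$ are therefore admissible. By Theorem~\ref{main}(1), $f\circ\tilde\varphi$ has a $4$-Lipschitz control function on each open interval of length $1$, so its derivative has variation at most $8$ there. Returning to the original time, the interior of the block contributes at most $C(1+R)s$ to $K(f\circ\varphi)$. Since $|\nabla f|\le1$, the junctions between blocks contribute at most $K(\varphi)$ altogether. Summing over the blocks completes the proof.
\end{proof}

A convex plane curve parametrized by arc length has $K(\varphi)\le2\pi$. Thus the case $n=2$ also gives a new function which is uniformly DC along the convex curves in any bounded set without being DC, as in \cite{VZ2}.

\section{Normed spaces}\label{normed}

The problem in \cite{VZ1} was posed for normed spaces, where a real function is called DC if it is a difference of two continuous convex functions. Lemma~\ref{block} settles it for every space of dimension at least two. In infinite dimensions we can let $n$ grow from one term of the series to the next, and so obtain a single function which passes all finite-dimensional tests.

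\begin{thm}
Let $X$ be a real normed space with $2\le\dim X\le\infty$. There is a Lipschitz function $f:X\to\R$ which is not DC on any nonempty open convex set, but for which $f\circ\varphi$ is DC whenever $k<\dim X$ is a positive integer and $\varphi$ is a DC map from an open convex subset of $\R^k$ into $X$.
\end{thm}

\begin{proof}
If $\dim X<\infty$ this is Theorem~\ref{main}, so suppose that $X$ is infinite-dimensional. For each $j\ge1$ choose a linear surjection $P_j:X\to\R^{j+1}$ of norm at most $1$, and a linear right inverse $R_j$. Let $L_j=\norm{R_j}\ge1$.

Suppose that $u_i$ and $\tau_i$ have been chosen for $i<j$. Let $K_j$ be a bound for the second derivative of $s_j=\sum_{i<j}u_i\circ P_i$. Choose $\eta_j>0$ with
\[
\eta_jL_j\le2^{-j},\qquad\eta_jK_jL_j^2\le1,\qquad\eta_j\le2^{-j}\tau_i\quad(i<j),
\]
and take $u_j$ and $\tau_j$ from Lemma~\ref{block} with $n=j+1$ and $\eta=\eta_j$. Then $f=\sum_ju_j\circ P_j$ is $1$-Lipschitz.

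Let $\varphi$ be an admissible map of $k$ variables into $X$. Each $P_j\circ\varphi$ is then admissible. For $j\ge k$, the function $u_j\circ P_j\circ\varphi$ has a control function on $B_1$ which is bounded by $2^{-j}$, so the sum of these terms is DC on $B_1$. The finitely many other terms are DC by Theorem~\ref{hartman}(2), because each $u_j$ has bounded second derivatives. By \eqref{local}, $f$ is DC along every DC map of $k$ variables.

Suppose that $f=g-c$ near $x_0$, with $g$ and $c$ continuous and convex. Then $g$ is $\Lambda$-Lipschitz on a neighbourhood of $x_0$, for some $\Lambda$. Let $y_0=P_jx_0$ and $T(y)=x_0+R_j(y-y_0)$, so that $P_jT(y)=y$. For large $j$, the map $T$ sends $B=B(y_0,\eta_j)$ into this neighbourhood. Put
\[
e=\sum_{i>j}u_i\circ P_i\circ T,\qquad Q(y)=K_jL_j^2|y-y_0|^2/2.
\]
Then $|e|\le\tau_j$, and on $B$ we have
\[
u_j+e=(g\circ T+Q)-(c\circ T+s_j\circ T+Q).
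\]
Both bracketed functions are convex. The first has Lipschitz constant at most $\Lambda L_j+1$, which for large $j$ is at most $2^jL_j\le1/\eta_j$. This contradicts Lemma~\ref{block}(3).
\end{proof}

\end{document}
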